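\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Origin of the Internal Field in Graphite: a Zero-Mode Theory of the Conduction Electron Spin Resonance Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the effective internal field $H_{int}(T,H)$ seen by conduction electron spin resonance in graphite, to first order in the spin-orbit splitting $\lambda$. In a band model with electron and hole pockets and arbitrary trigonal warping, $H_{int}$ equals $\lambda/g_0\mu_B$ times the fraction of the spin susceptibility carried by the two lowest Landau bands. This holds at every field and temperature. We also obtain the weak-field shift for the complete seven-parameter band model, and a sum rule that survives disorder and stacking faults. The splittings of $60$--$80$ $\mu$eV measured in bilayer graphene give $\Delta g\simeq0.044$--$0.059$ at $300$ K and $0.10$--$0.13$ at $77$ K, against the observed $0.047$ and $0.124$. No field-induced gap is needed. The internal field is predicted to saturate at $5$--$7$ kOe in the quantum limit.
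\end{abstract}
\maketitle

Experiments of the last few years have resolved the intrinsic spin-orbit coupling \cite{KM} in monolayer graphene \cite{Sichau}, in bilayer quantum dots \cite{Banszerus,Dots}, and in rhombohedral stacks \cite{Arp}. The bilayer splitting, $60$--$80$ $\mu$eV, exceeds the $24$ $\mu$eV of band theory \cite{Konschuh}, and the form of the coupling in multilayers is still under discussion \cite{Guinea}. These results invite a return to the oldest spin-orbit anomaly of this family of materials, the $g$-factor of graphite.

The conduction electron spin resonance (CESR) of graphite has a large positive anisotropy $\Delta g=g_\parallel-g_\perp$, which grows on cooling \cite{Wagoner}. Sercheli \emph{et al.} \cite{Sercheli} measured it at three frequencies. Noting that spin-orbit theory gave the opposite sign, and that no theory covered both the field and the temperature dependence, they described the shift as a ferromagnetic-like internal field $H_{int}(T,H)$. They related this field to a gap opening at the field-induced metal-insulator transition (MIT).

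Band calculations of the shift go back to McClure and Yafet \cite{MY} and to Matsubara \emph{et al.} \cite{Matsubara}; to our knowledge they do not include the trigonal warping $\gamma_3$ exactly. Huber \emph{et al.} \cite{Huber} treated the spin-orbit coupling as a phenomenological fluctuating field. More recently, M\'arkus \emph{et al.} \cite{Markus} showed that this field points along the $c$-axis and modeled the resonance on that basis. They found first-principles Fermi-surface averages of the spin mixing to be impractical because of the band degeneracies, which is also where $\gamma_3$ dominates the spectrum.

In this letter we treat these degeneracies analytically. Our results are a formula for $H_{int}(T,H)$ valid for any $\gamma_3$, $T$ and $H$ [Eq.~(\ref{main})], its weak-field extension to all seven band parameters [Eq.~(\ref{full})], and a sum rule for disordered samples [Eq.~(\ref{sum})]. They connect the size and sign of $\Delta g$ to bilayer spectroscopy. We claim no priority for the $\gamma_3=0$ limit or for the spin-orbit origin of the shift.

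We first define the shift without reference to a band model. Setting $\hbar=1$ in intermediate steps, we write
\[
\mathcal H=\mathcal H_0+\mathbf Z\cdot\mathbf S+\sum_i\boldsymbol\Lambda_i\cdot\mathbf s_i,\qquad Z=g_0\mu_BH .
\]
Here $\boldsymbol\Lambda_i$ acts on orbital variables. The term $\mathcal H_0$ commutes with the total spin $\mathbf S$ and contains the orbital effect of the field, the Coulomb interaction, phonons and non-magnetic disorder.

Let $z$ be the field direction and $\mathcal A(\omega)$ the spectral function of $\langle[S^-(t),S^+]\rangle$. It obeys $\int\mathcal A\,d\omega=-2\langle S_z\rangle$ and $\int\mathcal A\,d\omega/\omega=\chi_{xx}+\chi_{yy}$, where $\chi_{jj}=-\partial^2\Omega/\partial Z_j^2$ and $\Omega$ is the grand potential. The center of gravity $\bar\omega$ of the line $\mathcal A/\omega$ is the ratio of these two integrals. Turning $\mathbf Z$ at fixed $\mathcal H_0$ rotates only the spins, so
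\[
\Omega=\Omega_0(Z)+\mathbf K(Z)\cdot\mathbf Z/Z+O(\Lambda^2),\qquad \mathbf K=\Big\langle\sum_i\boldsymbol\Lambda_is_{iz}\Big\rangle_0 ,
\]
where the subscript means $\Lambda=0$. Differentiation gives $\chi_{xx}=\chi_{yy}=-\langle S_z\rangle/Z+K_z/Z^2$. To first order, therefore,
\begin{equation}
g_0\mu_BH_{int}\equiv\bar\omega-Z=K_z/\langle S_z\rangle_0 . \label{general}
\end{equation}
This is the standard first-order resonance shift \cite{KT} for the present perturbation.

For graphite we take the Kane-Mele coupling $\boldsymbol\Lambda=\lambda\Gamma\hat{\mathbf c}$, where $\Gamma=\pm1$ is the product of the sublattice and valley indices \cite{KM}. The interlayer spin-flip terms \cite{Guinea} have no $c$ component, and drop out of Eq.~(\ref{general}) for $H\parallel c$. For $H\perp c$ the Kane-Mele term drops out, in accordance with the observed $g_\perp\simeq g_0$. Thus $H_{int}$ is the difference $H_{R\perp}-H_{R\parallel}$ of the resonance fields measured in Ref.~\cite{Sercheli}. For independent quasiparticles with orbital Hamiltonian $h$, Eq.~(\ref{general}) becomes
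\begin{equation}
H_{int}=\frac{\lambda}{g_0\mu_B}\,\frac{\Tr\Gamma F(h)}{\rho},\qquad \rho=\Tr F(h),\qquad F(E)=\frac{f(E-Z/2)-f(E+Z/2)}{Z}, \label{ratio}
\end{equation}
where $f$ is the Fermi function at chemical potential $\mu$. Traces are taken per layer and per unit area. The spin susceptibility is $\chi_s=(g_0\mu_B)^2\rho/2$.

The Slonczewski-Weiss-McClure Hamiltonian \cite{SWM,DD} for one valley, in the basis (A1, B1, A2, B2), is
\begin{equation}
h=\begin{pmatrix}E_3&vp^\dagger&rp^\dagger&up\\ vp&E_d&t&rp^\dagger\\ rp&t&E_d&vp^\dagger\\ up^\dagger&rp&vp&E_3\end{pmatrix},\qquad \Gamma=\operatorname{diag}(1,-1,1,-1). \label{swm}
\end{equation}
The kinetic momentum $p=p_x-ip_y$ obeys $[p,p^\dagger]=2\beta$, with $\beta=2\pi n_H$ and $n_H=eH/2\pi\hbar c>0$. The velocity $v$ is fixed by $\gamma_0$. With $\xi$ equal to $k_z$ times the layer spacing,
\begin{gather*}
t=2\gamma_1\cos\xi,\qquad u=2v(\gamma_3/\gamma_0)\cos\xi,\qquad r=-2v(\gamma_4/\gamma_0)\cos\xi,\\
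E_3=2\gamma_2\cos^2\xi,\qquad E_d=\gamma_6+2\gamma_5\cos^2\xi .
\end{gather*}
The other valley is the inversion image of this one and contributes equally. Since the cell has two layers, a trace per layer is the trace for Eq.~(\ref{swm}) averaged over $0<\xi<\pi/2$. We denote this average by $\langle\cdots\rangle_\xi$.

Consider first the four-parameter model, $r=0$ and $E_d=E_3$. It retains $\gamma_0,\dots,\gamma_3$, and with them the band overlap, both kinds of carriers and the warping. For all $T>0$, $H>0$ and $\mu$ we find
\begin{equation}
H_{int}(T,H)=\frac{\lambda}{g_0\mu_B}\,\frac{2n_H\Phi}{\rho(T,H)},\qquad \Phi=\big\langle F(2\gamma_2\cos^2\xi)\big\rangle_\xi . \label{main}
\end{equation}

To prove this, write $h=E_3+Q$ and note that $Q\Gamma=-\Gamma Q$. In an eigenstate with $Q\psi=\varepsilon\psi$ we have $2\varepsilon\langle\Gamma\rangle=\langle Q\Gamma+\Gamma Q\rangle=0$. Only the zero modes of $Q$ can therefore contribute to $\Tr\Gamma F(h)$. For $t\neq0$, eliminating the A2 or B1 component leaves
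\[
(v^2p^2-tu\,p^\dagger)\psi_{\rm A1}=0\quad(\Gamma=+1),\qquad (v^2p^{\dagger2}-tu\,p)\psi_{\rm B2}=0\quad(\Gamma=-1).
\]
Represent $p^\dagger=\sqrt{2\beta}\,q$ and $p=\sqrt{2\beta}\,d/dq$ on entire functions with weight $e^{-|q|^2}$, and put $c_0=tu/(v^2\sqrt{2\beta})$. The first equation is Airy's, $\psi''=c_0q\psi$. Both its solutions have order at most $3/2$ and are normalizable. The second is $c_0\psi'=q^2\psi$. Its solution $\exp(q^3/3c_0)$ is not normalizable, and for $c_0=0$ it has only $\psi=0$. There are thus exactly two zero-mode bands. Each has $\Gamma=+1$, energy $E_3$ and degeneracy $n_H$, which proves Eq.~(\ref{main}).

The number of zero modes agrees with the index theorem for bilayer graphene \cite{KP}. The numerator of Eq.~(\ref{ratio}) is proportional to the orbital-Zeeman cross susceptibility, whose topological character is known for spin Hall insulators \cite{OO}.

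Several consequences follow. First, the ratio $2n_H\Phi/\rho$ is the share of the zero modes in $\chi_s$, so it lies between $0$ and $1$. The shift has the sign of $\lambda$ whatever the field, temperature, doping or warping.

Second, with $\Delta g=g_0H_{int}/H$ and $m$ the free electron mass,
\begin{equation}
\Delta g=\frac{2m\lambda}{\pi\hbar^2}\,\frac{\Phi}{\rho},\qquad \chi_s\,\Delta g=(g_0\mu_B)^2\,\frac{m\lambda}{\pi\hbar^2}\,\Phi . \label{product}
\end{equation}
At given $\mu$, the product $\chi_s\Delta g$ does not depend on $\gamma_0$, $\gamma_1$ or $\gamma_3$ and has no quantum oscillations. Hence $\Delta g$ oscillates in antiphase with $\chi_s$.

Third, $\rho$ and $\Phi$ are even in $H$. At weak field $H_{int}$ is then proportional to $H$, with relative corrections of order $H^2$. This accounts for the growth of $H_{int}$ with frequency in Ref.~\cite{Sercheli}, and for the common $g$-factor found there in all three bands at $300$ K.

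Fourth, in the low-temperature quantum limit only the zero-mode bands reach the Fermi level. Then $\rho=2n_H\Phi$ and the internal field saturates:
\begin{equation}
H_{int}\to\lambda/g_0\mu_B,\qquad \hbar\bar\omega\to g_0\mu_BH+\lambda . \label{sat}
\end{equation}
This survives any spin-independent interaction within those bands, because there the spin-orbit term is just $\lambda S_z$.

We now restore $\gamma_4$, $\gamma_5$ and $\gamma_6$. For a nonreal energy $z$, put $w=z-E_3$ and $y=z-E_d$, and define
\begin{gather*}
a\pm b=\frac{(v\pm r)^2}{y\mp t},\qquad \kappa=\frac{v^2-r^2}{y^2-t^2},\qquad \ell=w-ax,\\
P_0=\ell^2-b^2x^2-u^2x,\qquad X=w(4b^2x-u^2)+a(P_0-u^2x),\\
I=-\int_0^\infty\frac{XP_0\,dx}{(P_0^2-4b^2u^2x^3)^{3/2}} .
\end{gather*}
The square root is continuous in $x$ and equals $w^2$ at $x=0$. For $H\to0$ at any $T>0$, Eq.~(\ref{product}) then holds for the complete model with
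\begin{equation}
\Phi=\frac{k_BT}{2}\sum_{n=-\infty}^{\infty}\big\langle\Theta'(z_n)\big\rangle_\xi,\qquad \Theta(z)=\frac2w+\Big(1-\frac{\kappa w}{a}\Big)\Big(I-\frac2w\Big), \label{full}
\end{equation}
where $z_n=\mu+i(2n+1)\pi k_BT$. No band parameter is treated as small.

As $Z\to0$, $F(E)\to-k_BT\sum_n(z_n-E)^{-2}$. It is therefore enough to show that $\Tr\Gamma(z-h)^{-1}=n_H\Theta(z)$ to first order in $H$. Eliminating B1 and A2 exactly, the (A1, B2) block of the resolvent is $G=L^{-1}$, with
\[
L=\begin{pmatrix}w-ap^\dagger p&-bp^{\dagger2}-up\\ -bp^2-up^\dagger&w-app^\dagger\end{pmatrix}.
\]
We use Weyl symbols, $p\to\zeta=\sqrt x\,e^{i\varphi}$. The product of two symbols is $f_1f_2+\beta(\partial f_1\bar\partial f_2-\bar\partial f_1\partial f_2)+O(\beta^2)$, with $\partial=\partial/\partial\zeta$. The trace per unit area is $(4\pi)^{-1}\int dx\,\langle\cdots\rangle_\varphi$.

The symbol of $L$ is $L_0+\beta a\sigma_z$, and that of $G$ is $G_0+\beta G_1$, where
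\[
L_0=\begin{pmatrix}\ell&-\tilde d\\-d&\ell\end{pmatrix},\qquad G_0=\frac1P\begin{pmatrix}\ell&\tilde d\\ d&\ell\end{pmatrix}.
\]
Here $d=b\zeta^2+u\bar\zeta$, $\tilde d=b\bar\zeta^2+u\zeta$, $P=P_0-C$ and $C=2bux^{3/2}\cos3\varphi$. The determinant $P$ does not vanish, since $z$ is not real. The first order of $LG=1$ gives
\[
G_1=G_0\big(-a\sigma_z+\partial L_0\,G_0\,\bar\partial L_0-\bar\partial L_0\,G_0\,\partial L_0\big)G_0 .
\]
By direct multiplication, the last two terms in parentheses add up to $-\sigma_zN/P$, with $N=X-aP$. Also $G_0\sigma_zG_0=\sigma_z/P$. Hence $G_1=-\sigma_zX/P^2$. Since $\langle P^{-2}\rangle_\varphi=P_0(P_0^2-4b^2u^2x^3)^{-3/2}$, this block contributes $\Tr\sigma_zG=n_HI$.

On (B1, A2) we have $\Gamma=-\sigma_z$. That block of the resolvent is $(y-t\sigma_x)^{-1}+WUGU^\dagger W$, with $U=\operatorname{diag}(p,p^\dagger)$ and $W=(v+r\sigma_x)(y-t\sigma_x)^{-1}$. Because $W\sigma_zW=\kappa\sigma_z$, it contributes
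\begin{align*}
-\kappa\Tr\big(pG_{11}p^\dagger-p^\dagger G_{22}p\big)
&=\kappa n_H\int_0^\infty\!dx\,\Big\langle\frac{xX}{P^2}-(1+2x\partial_x)\frac{\ell}{P}\Big\rangle_\varphi\\
&=\kappa n_H\Big(J+\frac{2a}{a^2-b^2}\Big).
\end{align*}
We integrated by parts and set $J=\int_0^\infty dx\,\langle xX/P^2+\ell/P\rangle_\varphi$, which converges. To eliminate $J$ we use the identity
\[
\frac{\ell N}{P^2}=\partial_x\frac{2b^2x^2-u^2x+C/2}{P}+\partial_\varphi\frac{\partial_\varphi C}{12xP},
\]
verified by multiplying by $P^2$ and comparing powers of $C$. Its left side equals $wX/P^2-a(xX/P^2+\ell/P)$, so integration gives $-wI-aJ=2b^2/(a^2-b^2)$. The second block thus contributes $n_H(\kappa/a)(2-wI)$. The two blocks sum to $n_H\Theta$, as required.

Two limits check this result. In the four-parameter model $\kappa w=a$, so $\Theta=2/w$ and Eq.~(\ref{main}) is recovered by an independent route. For decoupled layers ($t=u=r=0$) one finds $I=1/w$ and $\Theta=1/w+1/y$. These are the expected zero modes at $E_3$ and $E_d$.

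Real samples also contain impurities and stacking faults. Take a film with any sequence of Bernal and rhombohedral stacking, periodic boundary conditions in the plane, $\gamma_4=0$ and $2|\gamma_3|<\gamma_0$. Let $V$ be any smooth, spin-independent, time-reversal invariant matrix potential. It includes $\gamma_1$, $\gamma_2$, $\gamma_5$ and $\gamma_6$ as well as intra- and intervalley scattering. Then
\begin{equation}
\lim_{\tau\to0^+}\Tr\Gamma e^{-\tau h^2}=2n_H . \label{sum}
\end{equation}
In words, the spectral density $\Tr\Gamma\delta(E-h)$ that enters Eq.~(\ref{ratio}) has total weight $2n_H$. Disorder can only redistribute this weight in energy.

For the proof, note that $2|\gamma_3|<\gamma_0$ makes $h$ elliptic. The trace then has an expansion $c_{-1}/\tau+c_*+o(1)$, whose coefficients are integrals of local gauge-invariant polynomials \cite{Gilkey}. By dimensional counting, $c_{-1}$ contains neither $H$ nor $V$. The constant $c_*$ is a term linear in $H$ and independent of $V$, plus terms in $V^2$ and $\nabla V$ that are independent of $H$. At $H=0$ the trace vanishes, because time reversal preserves $h$ and reverses $\Gamma$. Only the term linear in $H$ remains, and we may evaluate it at $V=0$. There $h$ anticommutes with $\Gamma$, so the trace is an index and is unchanged as $\gamma_3\to0$. Decoupled layers have $n_H$ zero modes per valley, which gives Eq.~(\ref{sum}).

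To compare with experiment we use the standard parameters $\gamma_0,\dots,\gamma_6=3.16$, $0.39$, $-0.020$, $0.315$, $0.044$, $0.038$, $-0.008$ eV \cite{DD}. The numbers below are hand estimates from Eq.~(\ref{main}), with $\rho$ and $\mu$ taken from the unwarped low-energy bands. Their density of states is $(t+2|\varepsilon|)/4\pi\hbar^2v^2$, and neutrality gives $\mu\simeq4\gamma_2/3$. Then
\begin{equation}
\Delta g\simeq\frac{8mv^2\lambda\,\Phi}{\mathcal E},\qquad \mathcal E=\frac{4\gamma_1}{\pi}+4k_BT\Big\langle\ln\Big(2\cosh\frac{E_3-\mu}{2k_BT}\Big)\Big\rangle_\xi , \label{est}
\end{equation}
with $8mv^2=47.6$ eV.

Table~\ref{tab} shows the outcome. Both measured shifts fall within the range set by the bilayer splittings, with no parameter adjusted to CESR. The quantity $\mathcal E\propto\chi_s$ changes by only $8\%$, consistent with the nearly constant intensity reported in Ref.~\cite{Sercheli}. The same range of $\lambda$ puts the saturation value (\ref{sat}) at $5$--$7$ kOe, a frequency offset of $15$--$19$ GHz.

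\begin{table}[h]
\caption{Estimates from Eq.~(\ref{est}) and the single-crystal data of Ref.~\cite{Wagoner}. The last column is the $\lambda$ that would reproduce each measurement.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$T$ (K)&$\Phi$ (eV$^{-1}$)&$\mathcal E$ (eV)&$\Delta g$ for $\lambda=60$--$80$ $\mu$eV&measured $\Delta g$&$\lambda$ ($\mu$eV)\\ \hline
300&8.9&0.573&0.044--0.059&0.047&64\\
77&18.2&0.529&0.098--0.131&0.124&76
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{full}) lets us gauge the omitted parameters. At $u=0$ it is elementary, with $I-2/w=-(a/2bw)\ln[(a+b)/(a-b)]$. At $T=0$, and to first order in $\alpha=(E_d-E_3)/t-2r/v$, it adds to $\Phi$ the principal value of $\langle\alpha/[4(\mu-E_3)]\rangle_\xi$ over the range $|\mu-E_d|<t$. With $\alpha\simeq0.2\cos\xi$ this is a correction of about $5\%$.

The sign of $\lambda$ can also be inferred from the bilayer. For layer potentials $\pm M$ with $0<M\ll\gamma_1$, the conduction band is built from the $\Gamma=+1$ orbital in one valley and the $\Gamma=-1$ orbital in the other. Eliminating the other three orbitals and applying the product rule above gives, near the band edge,
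\[
E\simeq M-a_1x+\frac{|d|^2}{2M}-\Gamma\beta\Big(\frac{4b^2x-u^2}{2M}-a_1\Big),
\]
where now $|b|=v^2/\gamma_1$, $u=v\gamma_3/\gamma_0$ and $a_1=2Mv^2/\gamma_1^2$. The band minima lie at $k=\sqrt x>u/|b|$, where $(|b|k-u)(2|b|k-u)=2Ma_1$. There the last parenthesis equals $(2|b|k-u)(|b|k+2u)/2M>0$. The valley lowered by the field therefore has $\Gamma=+1$, and its spin splitting is $Z+\lambda$.

In quantum dots, the zero-field splitting is observed to add to the Zeeman splitting in the lower valley \cite{Banszerus}. This gives $\lambda>0$, and hence $\Delta g>0$ in graphite. The inference assumes that the dot state has the valley moment of the band minima, and that the measured splitting is intrinsic.

The usual $d$-orbital mechanism \cite{Konschuh} gives the opposite sign. The hopping $v(p_x-ip_y)$ in Eq.~(\ref{swm}) means that a $\Gamma=+1$ state has angular momentum $-1$ about a neighboring site. It mixes with the $d$ orbital having $L_z=-1$ on that site, so a positive atomic $\mathbf L\cdot\mathbf s$ coupling yields $\lambda<0$. The sign conflict stressed in Ref.~\cite{Sercheli} thus concerns the constant $\lambda$ itself, and appears equally for one electron in a bilayer dot. We do not resolve its microscopic origin.

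We can now assess the role of the MIT. Without spin-orbit coupling, $[\mathcal H,S^+]=ZS^+$, which is Larmor's theorem. Neither an exchange field nor an interaction-induced gap can then displace the line.

With spin-orbit coupling, an excitonic gap $\Delta$ \cite{Khveshchenko}, treated as a mean field in the four-parameter model, adds $+\Delta\Gamma$ to $h$ in one valley and $-\Delta\Gamma$ in the other. Away from the zero modes, the unitary operator $\operatorname{sgn}Q$ exchanges these two Hamiltonians and reverses $\Gamma$, so their contributions cancel. Equation (\ref{main}) remains valid with
\[
\Phi=\tfrac12\big\langle F(E_3+\Delta)+F(E_3-\Delta)\big\rangle_\xi .
\]
The internal field is already present at $\Delta=0$ and changes only at order $\Delta^2$, contrary to the proposal $H_{int}\sim\Delta$. A spin-independent gap that breaks time reversal can enter linearly, but Eq.~(\ref{ratio}) still bounds $|H_{int}|$ by $|\lambda|/g_0\mu_B$. These conclusions fit the later explanation of the MIT as ordinary multiband magnetoresistance \cite{Du}.

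The agreement in Table~\ref{tab} has limits. A single $\lambda$ gives $\Delta g(77\,{\rm K})/\Delta g(300\,{\rm K})\simeq2.2$, whereas the measured ratio is about $2.6$. Equations (\ref{main}), (\ref{full}) and (\ref{sum}) describe independent quasiparticles. Interactions can renormalize both factors in Eq.~(\ref{general}), and we have not calculated that effect.

Finally, our results concern the center of gravity of the line. They give its peak when carriers move between the zero modes and the other states in a time short compared with $\hbar/\lambda\approx10$ ps, a condition that may fail in clean samples at low temperature. The line-width is of second order in $\lambda$, and its field independence \cite{Sercheli} is not explained here.

In summary, the internal field of graphite can be calculated as the spin-orbit splitting of the zero-mode Landau bands, weighted by their share of the spin susceptibility. To first order in $\lambda$ this is exact in the four-parameter model at all fields and temperatures, and we have obtained the weak-field correction from the remaining band parameters. The splitting measured in bilayer graphene reproduces the size of the shift and, under the stated assumptions, its sign. CESR in the quantum limit, above about $8$ T, would test the predicted saturation and measure $\lambda$ directly.

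\end{document}
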